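\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\Flag}{\mathscr{B}}
\newcommand{\Ex}{\mathscr{E}}
\newcommand{\sS}{\mathsf{S}}
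\newcommand{\sT}{\mathsf{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\coo}{\mathsf{conv}^\circ}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gHom}{\underline{Hom}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mautner and Riche that the heart of the exotic t-structure on the Springer resolution is a graded highest weight category. The proof applies in every characteristic, to every connected reductive group with simply connected derived subgroup. It does not use the affine braid group action on which their argument rests. That action is replaced by a computation on a $\mathbb{P}^1$-bundle and an induction showing that all line bundles lie in the non-negative part of the t-structure.
\end{abstract}

\title{The exotic t-structure without the affine braid group}
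\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{The exotic t-structure}

Fix an algebraically closed field $\F$ of characteristic $p\geq 0$ and a connected reductive $\F$-group $\bG$ whose derived subgroup is simply connected. Let $\tN$ be the cotangent bundle of the flag variety of $\bG$, and put
\[
D:=D^{\mathrm b}\Coh^{\bG\times\Gm}(\tN).
\]
The line bundles $\cO(\lambda)$ on $\tN$, indexed by weights, form a graded exceptional sequence in $D$. By mutating it, Bezrukavnikov~\cite{Be} obtained the \emph{costandard objects} $\nabla^\lambda$ and the dual sequence of \emph{standard objects} $\Delta^\lambda$. These define the \emph{exotic t-structure}, whose heart we denote by $\Ex$. The construction gives $\Delta^\lambda\in D^{\leq0}$ and $\nabla^\lambda\in D^{\geq0}$, but it does not give the opposite bounds.

\subsection{Highest weight structure}

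The aim of this note is to give an elementary proof of the following theorem of Mautner and Riche~\cite[\S\S3.4--3.5]{MR}. There is no restriction on $p$.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every weight $\lambda$, the objects $\Delta^\lambda$ and $\nabla^\lambda$ belong to $\Ex$.
\item With these standard and costandard objects, $\Ex$ is a graded highest weight category.
\end{enumerate}
\end{thm}

Part (2) follows formally from part (1); see also~\cite{BB} for general criteria of this kind. Two approaches to part (1) are in the literature (see~\cite[\S1.1]{ACR}). The first passes through an equivalence with constructible sheaves for the Langlands dual group. It is implicit in~\cite{Be} for $p=0$, and is carried out in~\cite{ARd} under conditions on $p$. The second, that of~\cite{MR}, is to our knowledge the only one covering all characteristics. It expresses $\nabla^\lambda$ and $\Delta^\lambda$ as the images of $\cO$ under positive and negative elements of the extended affine braid group. For this it needs the action of that group on $D$ constructed in~\cite{R1,BR}, the equivalence between its Coxeter and Bernstein presentations, and the fact that each affine generator is conjugate to a finite one~\cite[Lemma~6.1.2]{R2}.

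\subsection{Line bundles in place of affine reflections}

We use one autoequivalence $\sS_s$ of $D$ for each simple reflection $s$ of the \emph{finite} Weyl group, and no relation between $\sS_s$ and $\sS_t$ for $s\neq t$. These functors preserve $D^{\geq0}$. They produce the costandard objects from the dominant line bundles, and the standard objects from the antidominant ones. Two observations then prove the theorem.

The first is that every line bundle lies in $D^{\geq 0}$. Indeed, if $s\lambda\prec\lambda$, then $\cO(s\lambda)$ can be assembled from $\sS_s\cO(\lambda)$ and the line bundles with weights strictly between $s\lambda$ and $\lambda$, using only extensions and the shift $[-1]$. So the claim follows by induction from the dominant case. It implies at once that $\Delta^\lambda\in D^{\geq0}$.

The second is that Grothendieck duality turns morphisms from a costandard object to a dominant line bundle into morphisms from a standard object to a line bundle. Together with the first observation, this gives $\nabla^\lambda\in D^{\leq0}$.

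\subsection{Relation with earlier work}

These two observations (\S\S\ref{ss:key}--\ref{ss:heart}) are the new part of the argument. They reverse the logic of~\cite{MR}, where the statement about line bundles is deduced from the theorem (see~\cite[\S3.6]{MR}).

The remaining ingredients are known. The functors $\sS_s$ come from~\cite[\S2.3]{Be} and~\cite{R1,BR}, and computing with them on line bundles is in the tradition of Demazure's proof of Bott's theorem~\cite{De}. The description of the costandard and standard objects in terms of them is due to Bezrukavnikov~\cite[Proposition~7]{Be} and Mautner--Riche~\cite[\S\S3.1--3.2]{MR}. We prove all of this below, including the invertibility of $\sS_s$. Besides standard facts on coherent sheaves and Weyl groups, we quote only the formalism of exceptional sequences and two cohomology computations from~\cite{Ja}. We do not revisit the study of tilting objects in~\cite[\S4]{MR}.

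\subsection{Contents}

Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:reflection} contains all the geometry, which takes place in semisimple rank one. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Definitions}\label{sec:def}

\subsection{Notation}

Choose a Borel subgroup $\bB\subset\bG$ and a maximal torus in $\bB$. Let $\bX$ be the weight lattice, $\Phi$ the root system and $W$ the Weyl group. The positive roots are the weights of $\fg/\fb$, and $\preceq$ is the corresponding dominance order. We write $\lambda^+$ for the dominant element of $W\lambda$, and set
\[
\coo(\lambda):=\{\mu\in\bX\mid \mu^+\prec\lambda^+\}.
\]
Equivalently, $\coo(\lambda)$ consists of the elements of $\lambda+\Z\Phi$ that lie in the convex hull of $W\lambda$ but not in $W\lambda$. If $s$ is the reflection in a simple root $\alpha$, then $[\lambda,s\lambda]$ denotes the set of elements of $\lambda+\Z\alpha$ on the segment joining $\lambda$ and $s\lambda$. Its elements other than $\lambda$ and $s\lambda$ are called \emph{interior}. They belong to $\coo(\lambda)$.

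Let $\Flag=\bG/\bB$, so that $\tN=\bG\times^{\bB}(\fg/\fb)^*$. The element $t\in\Gm$ scales the fibers by $t^{-2}$, and the \emph{grading shift} $\la1\ra$ is the twist by the tautological character of $\Gm$. A finite-dimensional $\bB$-module $M$ defines an equivariant vector bundle $\cO(M)$ on $\tN$, and $\cO(\lambda):=\cO(\F_\lambda)$. All functors on sheaves are derived and equivariant (see~\cite{Ha} for the formalism). We set $\DD:=R\mathscr{H}om(-,\cO)$. This is an involutive anti-equivalence of $D$, with $\DD\cO(\lambda)\cong\cO(-\lambda)$.

Grading shifts will play almost no role, so we adopt the following conventions.
\begin{itemize}
\item We put $\gHom^n(\cF,\cG):=\bigoplus_{m\in\Z}\Hom(\cF,\cG\la m\ra[n])$.
\item We write $\cF\sim\cG$ if $\cF\cong\cG\la m\ra$ for some $m$.
\item We call $\cF$ an \emph{iterated extension} of $\cF_1,\dots,\cF_k$ if it belongs to $\cF_1\la m_1\ra*\cdots*\cF_k\la m_k\ra$ for some integers $m_i$, in the notation of~\cite[\S1.3.9]{BBD}.
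\item We say that $\cF$ is \emph{built from} a family of objects if it is zero or an iterated extension of members of that family. No cohomological shifts are implied.
\end{itemize}
For $Y\subset\bX$, let $D_Y$ be the triangulated subcategory generated by the objects $\cO(\lambda)\la m\ra$ with $\lambda\in Y$ and $m\in\Z$.

\subsection{Line bundles}

The next lemma underlies the definition of the t-structure (see~\cite[\S2.4]{MR}). We recall its proof.

\begin{lem}\label{lem:line}
\begin{enumerate}
\item The space $\gHom^\bullet(\cO(\lambda),\cO(\mu))$ is finite dimensional. It vanishes unless $\mu\preceq\lambda$, and it is spanned by the identity if $\mu=\lambda$.
\item We have $D_{\bX}=D$.
\end{enumerate}
\end{lem}

\begin{proof}
Equivariant coherent sheaves on $\tN$ are the same as finitely generated graded $\bB$-equivariant modules over $A=\mathrm{Sym}(\fg/\fb)$. The space in (1) is therefore $H^\bullet(\bB,A\otimes\F_{\mu-\lambda})$. By~\cite[Proposition~II.4.10]{Ja}, the space $H^n(\bB,\F_\nu)$ is finite dimensional, and vanishes unless $-\nu$ is a sum of positive roots and has height at least $n$. So only the weights $\gamma$ of $A$ with $0\preceq\gamma\preceq\lambda-\mu$ contribute. They have finite multiplicities, and the weight $0$ occurs only in the constants. This proves (1).

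Every module as above has a resolution by modules $A\otimes M$, with $M$ a finite-dimensional $\bB\times\Gm$-module. A sufficiently high syzygy $K$ is free over $A$. If $K_d$ is its lowest graded piece, then $A\otimes K_d\to K$ is injective with free cokernel. By induction on the rank, $K$ is filtered by modules of the form $A\otimes M$. Each of these is built from line bundles, which proves (2).
\end{proof}

\subsection{Exotic t-structure}\label{ss:exotic}

Fix an order $\leq$ on $\bX$ with the following properties.
\begin{enumerate}
\item[(O1)] Each coset of $\Z\Phi$ is isomorphic to $\Z_{\geq0}$ as an ordered set, and weights in different cosets are incomparable.
\item[(O2)] If $\mu\in\coo(\lambda)$, then $\mu<\lambda$.
\item[(O3)] If $\beta$ is a positive root and $\la\lambda,\beta^\vee\ra>0$, then $s_\beta\lambda<\lambda$.
\end{enumerate}

\begin{remark}
The orders denoted $\leq'$ in~\cite[\S2.5]{MR} have these properties. They are required to satisfy (O1) and (O2), and to refine the Bruhat order on the minimal elements $w_\lambda$ of the cosets $Wt_\lambda\subset W\ltimes\bX$. The last requirement implies (O3). Indeed, let $C$ be the fundamental alcove. The closure of $w_\lambda^{-1}C$ contains $-\lambda$, so the hyperplane of $s_\beta$ separates it from $C$. Hence $w_\lambda s_\beta$, which lies in $Wt_{s_\beta\lambda}$, is below $w_\lambda$. We will have no further use for the affine Weyl group.
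\end{remark}

By Lemma~\ref{lem:line}, $D$ is the direct sum of the categories $D_\Lambda$ for $\Lambda\in\bX/\Z\Phi$, and each of them is generated by a graded exceptional sequence of line bundles. The formalism of~\cite[\S2.1.5]{Be}, which is valid over any field, gives the following.
\begin{enumerate}
\item[(E1)] Up to isomorphism there is a unique object $\nabla^\lambda$, and a unique object $\Delta^\lambda$, which is isomorphic to $\cO(\lambda)$ modulo $D_{<\lambda}$ and satisfies, for all $\mu<\lambda$,
\[
\gHom^\bullet(\cO(\mu),\nabla^\lambda)=0,\qquad\text{respectively}\qquad\gHom^\bullet(\Delta^\lambda,\cO(\mu))=0.
\]
The objects $\nabla^\mu\la m\ra$ with $\mu<\lambda$ generate $D_{<\lambda}$.
\item[(E2)] The space $\gHom^\bullet(\Delta^\lambda,\nabla^\mu)$ vanishes if $\lambda\neq\mu$. If $\lambda=\mu$, it is spanned by a morphism $c_\lambda\colon\Delta^\lambda\to\nabla^\lambda$ whose cone lies in $D_{<\lambda}$.
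\item[(E3)] Let $D^{\leq0}$ consist of the objects built from the $\Delta^\lambda[n]$ with $n\geq0$, and $D^{\geq0}$ of those built from the $\nabla^\lambda[n]$ with $n\leq0$. These subcategories form a bounded t-structure. An object $\cF$ lies in $D^{\leq0}$ if and only if $\gHom^{<0}(\cF,\nabla^\mu)=0$ for all $\mu$.
\end{enumerate}
This is the exotic t-structure. Standard objects can be recognized as follows (compare~\cite[\S2.3]{MR}).

\begin{lem}\label{lem:recognize}
If $\gHom^n(\cF,\nabla^\mu)\cong\gHom^n(\Delta^\lambda,\nabla^\mu)$ as vector spaces for all $n$ and $\mu$, then $\cF\sim\Delta^\lambda$.
\end{lem}

\begin{proof}
After a grading shift, there is a nonzero morphism $\cF\to\nabla^\lambda$. Since $\cF$ has no nonzero morphism to $D_{<\lambda}$, it factors through $c_\lambda$. The resulting morphism $\cF\to\Delta^\lambda$ induces isomorphisms on $\gHom^\bullet(-,\nabla^\mu)$ for all $\mu$, so its cone is zero.
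\end{proof}

\section{Reflection functors}\label{sec:reflection}

\subsection{Statement}

In this section $\alpha$ is a simple root, $s$ is its reflection, and $\bP\supset\bB$ is the corresponding minimal parabolic subgroup. The following proposition contains everything we need to know about the geometry of $\tN$.

\begin{prop}\label{prop:rank-one}
There are mutually quasi-inverse triangulated autoequivalences $\sS_s$ and $\sT_s$ of $D$, commuting with $\la1\ra$, with the following properties.
\begin{enumerate}
\item We have $\DD\circ\sT_s\cong\sS_s\circ\DD$.
\item For every $\cF\in D$, the object $\sS_s\cF$ is an iterated extension of $\cF$, $\cF[-1]$, $\sT_s\cF$, and the object $\sT_s\cF$ is an iterated extension of $\sS_s\cF$, $\cF[1]$, $\cF$.
\item The objects $\sS_s\cO(\lambda)$ and $\sT_s\cO(\lambda)$ lie in $D_{[\lambda,s\lambda]}$. If $s\lambda=\lambda$, then $\sS_s\cO(\lambda)\cong\cO(\lambda)$.
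\item If $s\lambda\prec\lambda$, there are distinguished triangles
\[
\cA\to\cV\to\sS_s\cO(\lambda)\xrightarrow{[1]}
\qquad\text{and}\qquad
\cO(s\lambda)\la-2\ra\to\cV\to\cA'\xrightarrow{[1]}
\]
in which $\cA$ and $\cA'$ are built from the $\cO(\nu)$ with $\nu$ interior to $[\lambda,s\lambda]$.
\end{enumerate}
\end{prop}

Up to grading shifts, these are the functors $\mathbb{S}^s_{\tN}$ and $\mathbb{T}^s_{\tN}$ of~\cite[\S3.1]{MR}. Their invertibility is~\cite[Proposition~1.10.3]{BR}, and the exact sequences used for (2) are those of~\cite[Lemma~6.1.1]{R1}. We give a direct proof.

\subsection{Construction}

Since the derived subgroup of $\bG$ is simply connected, there is $\varpi\in\bX$ with $\la\varpi,\alpha^\vee\ra=1$. The $\bP$-module $E=\Ind_\bB^\bP\F_\varpi$ fits into an exact sequence of $\bB$-modules
\begin{equation}\label{eqn:E}
0\to\F_{\varpi-\alpha}\to E\to\F_\varpi\to0.
\end{equation}
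Consider the $\mathbb{P}^1$-bundle
\[
\pi\colon\widehat Z:=\tN\times_{\bG/\bP}\Flag\to\tN.
\]
Its points are the triples $(\xi,x,y)\in\fg^*\times\Flag\times\Flag$ such that $x$ and $y$ have the same image in $\bG/\bP$ and $\xi$ vanishes on the Borel subalgebra $\fb_x$. Let $\cO(\lambda,\mu)$ be the line bundle on $\widehat Z$ with weight $\lambda$ at $x$ and weight $\mu$ at $y$. If $\la\nu,\alpha^\vee\ra=0$, then $\nu$ is a character of $\bP$, so $\cO(\nu,0)\cong\cO(0,\nu)$.

The smooth variety $\widehat Z$ contains two smooth irreducible divisors
\[
Z_0=\{x=y\}\qquad\text{and}\qquad Z_1=\{\xi|_{\fp_x}=0\},
\]
where $\fp_x\supset\fb_x$ is the parabolic subalgebra conjugate to $\fp=\mathrm{Lie}(\bP)$. The divisor $Z_0$ is the zero scheme of the map $\cO(0,\varpi-\alpha)\to\pi^*\cO(E)\to\cO(\varpi,0)$ given by~\eqref{eqn:E}. The divisor $Z_1$ is cut out by the line $\fp/\fb\cong\F_\alpha$ of linear functions on $(\fg/\fb)^*$. Thus
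\begin{equation}\label{eqn:divisors}
\cO(-Z_0)\cong\cO(-\varpi,\varpi-\alpha)\cong\cO(\varpi-\alpha,-\varpi),\qquad
\cO(-Z_1)\cong\cO(\alpha,0)\la2\ra,
\end{equation}
where the middle isomorphism holds because $\la2\varpi-\alpha,\alpha^\vee\ra=0$. The relative dualizing sheaf of $\pi$ is $\omega_\pi\cong\cO(0,-\alpha)$.

Let $Z=Z_0+Z_1$. This is a reduced closed subscheme of $\fg^*\times\Flag\times\Flag$, stable under the involution $\sigma$ exchanging $x$ and $y$. Let $p_1\colon Z\to\tN$ be the restriction of $\pi$, and let $p_2=p_1\circ\sigma$. The adjunction formula gives $p_1^!=\omega\otimes p_1^*$, where
\begin{equation}\label{eqn:omega}
\omega:=\omega_\pi(Z)|_Z\cong\cO(\varpi-\alpha,-\varpi)|_Z\la-2\ra\cong\cO_Z(-Z_0)\la-2\ra.
\end{equation}
By~\eqref{eqn:divisors} we have $\sigma^*\omega\cong\omega$. Define
\[
\sT_s\cF:=p_{1*}p_2^*\cF,\qquad
\sS_s\cF:=p_{1*}(\omega\otimes p_2^*\cF)\cong p_{2*}(\omega\otimes p_1^*\cF).
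\]
These are endofunctors of $D$, since $\tN$ is smooth and the $p_i$ are proper. The second expression for $\sS_s$ reads $p_{2*}p_1^!$, so $\sS_s$ is right adjoint to $\sT_s$.

\subsection{Proof of Proposition~\ref{prop:rank-one}}

(1) Grothendieck duality for $p_1$ gives
\[
\DD(p_{1*}p_2^*\cF)\cong p_{1*}R\mathscr{H}om(p_2^*\cF,\omega)\cong p_{1*}(\omega\otimes p_2^*\DD\cF).
\]

(2) Since $Z=Z_0+Z_1$, there are exact sequences
\begin{gather*}
0\to\cO_{Z_1}(-Z_0)\to\cO_Z\to\cO_{Z_0}\to0,\\
0\to\cO_{Z_0}(-Z_0-Z_1)\to\cO_Z(-Z_0)\to\cO_{Z_1}(-Z_0)\to0.
\end{gather*}
By~\eqref{eqn:divisors} we have $\cO_{Z_0}(-Z_0-Z_1)\cong\cO_{Z_0}\la2\ra$. Tensor both sequences with $p_2^*\cF$ and apply $p_{1*}$. The maps $p_1$ and $p_2$ restrict to the same isomorphism $Z_0\to\tN$. With $\cG=p_{1*}(\cO_{Z_1}(-Z_0)\otimes p_2^*\cF)$, we therefore obtain triangles
\[
\cG\to\sT_s\cF\to\cF\xrightarrow{[1]}\qquad\text{and}\qquad
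\cF\la2\ra\to\sS_s\cF\la2\ra\to\cG\xrightarrow{[1]}.
\]
Both claims follow by eliminating $\cG$.

(3) and (4). Tensor the exact sequence $0\to\omega_\pi\to\omega_\pi(Z)\to\omega\to0$ with $\cO(0,\lambda)$ and apply $\pi_*$. Writing $I(\nu)=R\Ind_\bB^\bP\F_\nu$, we obtain a triangle
\begin{equation}\label{eqn:SO}
\cO\bigl(I(\lambda-\alpha)\bigr)\to\cO\bigl(\F_{\varpi-\alpha}\otimes I(\lambda-\varpi)\bigr)\la-2\ra\to\sS_s\cO(\lambda)\xrightarrow{[1]}.
\end{equation}
Call its first two terms $\cA$ and $\cV$. By~\cite[Proposition~II.5.2]{Ja}, if $\la\nu,\alpha^\vee\ra\geq0$ then $I(\nu)$ is concentrated in degree $0$, with weights $\nu,\nu-\alpha,\dots,s\nu$. Otherwise it is concentrated in degree $1$, and its weights are the interior points of $[\nu,s\nu]$. All multiplicities are $1$. With $n=\la\lambda,\alpha^\vee\ra$, the terms $\cA$ and $\cV$ are thus as follows, where each list of weights proceeds in steps of $\pm\alpha$:
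\[
\begin{array}{c|c|c|c}
 &\text{degree}&\text{weights of }\cA&\text{weights of }\cV\\ \hline
n>0&0&\text{interior points of }[\lambda,s\lambda]&\lambda-\alpha,\dots,s\lambda\\
n=0&1&\lambda&\text{none}\\
n<0&1&\lambda,\dots,s\lambda&\lambda,\dots,s\lambda-\alpha
\end{array}
\]
This proves (3) for $\sS_s$, and the claim for $\sT_s$ follows from (1). For $n>0$, the lowest weight space of a $\bB$-module is a submodule, so $\cO(s\lambda)\la-2\ra$ is a subbundle of $\cV$. The quotient $\cA'$ has only interior weights. This proves (4).

It remains to show that the unit $\mathrm{id}\to\sS_s\sT_s$ and the counit $\sT_s\sS_s\to\mathrm{id}$ are invertible. By Lemma~\ref{lem:line}(2), it suffices to check this on line bundles $\cO(\lambda)$. We keep the notation $n=\la\lambda,\alpha^\vee\ra$.

By (3) and (4), we have $\sS_s\cO(\lambda)\sim\cO(s\lambda)$ for $n\in\{0,1\}$. By (1), it follows that $\sT_s\cO(\lambda)\sim\cO(s\lambda)$ for $n\in\{-1,0\}$. In the latter case the unit at $\cO(\lambda)$ is a morphism $\cO(\lambda)\to\cO(\lambda)\la m\ra$ for some $m$. It is nonzero, because it is adjoint to the identity of $\sT_s\cO(\lambda)\neq0$. By Lemma~\ref{lem:line}(1) it is an isomorphism.

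The bundle $\cO(E)$ is pulled back from $\bG/\bP$, so $p_1^*\cO(E)\cong p_2^*\cO(E)$. By the projection formula, both functors and their adjunction commute with $\cO(E)\otimes(-)$. Now~\eqref{eqn:E} gives an exact sequence
\[
0\to\cO(\lambda-\alpha)\to\cO(E)\otimes\cO(\lambda-\varpi)\to\cO(\lambda)\to0.
\]
Hence, if the unit is invertible for the value $n-1$, then it is invertible for $n-2$ if and only if it is invertible for $n$. Starting from the values $-1$ and $0$, we reach all integers. The same argument, starting from $0$ and $1$, applies to the counit. \qed

\section{Standard and costandard objects}\label{sec:proof}

For a reduced expression $w=s_1\cdots s_r$ in $W$, we write $\sS_{\underline w}:=\sS_{s_1}\circ\cdots\circ\sS_{s_r}$. We will not need to know whether this functor depends only on $w$. Recall that the sequence
\begin{equation}\label{eqn:chain}
\lambda,\quad s_r\lambda,\quad s_{r-1}s_r\lambda,\quad\dots,\quad w\lambda
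\end{equation}
is weakly decreasing for $\preceq$ if $\lambda$ is dominant, and weakly increasing if $\lambda$ is antidominant.

\subsection{Costandard objects from dominant line bundles}

\begin{prop}\label{prop:nabla}
If $\lambda$ is dominant and $w=s_1\cdots s_r$ is reduced, then $\sS_{\underline w}\cO(\lambda)\sim\nabla^{w\lambda}$. In particular $\cO(\lambda)\sim\nabla^\lambda$.
\end{prop}

\begin{proof}
We check the two conditions in (E1). By Proposition~\ref{prop:rank-one}(3), the functors $\sS_s$ and $\sT_s$ preserve every subcategory $D_{\coo(\mu)}$. Applying Proposition~\ref{prop:rank-one}(3)--(4) along~\eqref{eqn:chain}, we see that $\sS_{\underline w}\cO(\lambda)\sim\cO(w\lambda)$ modulo $D_{\coo(\lambda)}$. By (O2), this subcategory is contained in $D_{<w\lambda}$.

Now suppose that
\[
\gHom^\bullet(\cO(\mu),\sS_{\underline w}\cO(\lambda))\cong\gHom^\bullet(\sT_{s_r}\cdots\sT_{s_1}\cO(\mu),\cO(\lambda))
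\]
is nonzero. We must show that $w\lambda\leq\mu$. By Proposition~\ref{prop:rank-one}(3), the object $\sT_{s_r}\cdots\sT_{s_1}\cO(\mu)$ lies in $D_Y$, where $Y$ consists of $\coo(\mu)$ and the weights $u^{-1}\mu$ with $u$ the product of a subword of $s_1\cdots s_r$. By Lemma~\ref{lem:line}(1), some $\nu\in Y$ satisfies
\[
\lambda\preceq\nu\preceq\nu^+\preceq\mu^+.
\]
If $\lambda\neq\mu^+$, then $w\lambda<\mu$ by (O2). If $\lambda=\mu^+$, then $\nu=\lambda\notin\coo(\mu)$, so $\mu=u\lambda$ for some $u$ below $w$ in the Bruhat order of $W$. We can pass from $u$ to $w$ by steps $v\mapsto s_\beta v$, where $\beta$ and $v^{-1}\beta$ are positive roots. At each step $\la v\lambda,\beta^\vee\ra\geq0$, so $w\lambda\leq u\lambda=\mu$ by (O3).
\end{proof}

Let $\mathscr{C}\subset D$ be the class of objects built from the $\nabla^\lambda[n]$ with $n\geq0$.

\begin{cor}\label{cor:action}
Let $s$ be a simple reflection and let $\mu\in\bX$.
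\begin{enumerate}
\item If $s\mu\preceq\mu$, then $\sS_s\nabla^\mu\sim\nabla^{s\mu}$. Otherwise, $\sS_s\nabla^\mu$ is an iterated extension of $\nabla^\mu$, $\nabla^\mu[-1]$, $\nabla^{s\mu}$.
\item If $\mu\preceq s\mu$, then $\sT_s\nabla^\mu\sim\nabla^{s\mu}$. Otherwise, $\sT_s\nabla^\mu$ is an iterated extension of $\nabla^{s\mu}$, $\nabla^\mu[1]$, $\nabla^\mu$.
\end{enumerate}
In particular, $\sS_s$ preserves $D^{\geq0}$ and $\sT_s$ preserves $\mathscr{C}$.
\end{cor}

\begin{proof}
Suppose that $s\mu\preceq\mu$, and write $\mu=w\mu^+$ with $w$ of minimal length. Then $\ell(sw)>\ell(w)$. Otherwise we would have $\mu\preceq s\mu$, hence $sw\mu^+=\mu$, against minimality. So Proposition~\ref{prop:nabla} gives $\sS_s\nabla^\mu\sim\nabla^{s\mu}$. Applying $\sT_s$ gives the first claim in (2). The other two claims then follow from Proposition~\ref{prop:rank-one}(2).
\end{proof}

\subsection{Standard objects from antidominant line bundles}

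The next argument is adapted from~\cite[\S3.2]{MR}.

\begin{prop}\label{prop:delta}
If $\lambda$ is antidominant and $w=s_1\cdots s_r$ is reduced, then $\sS_{\underline w}\cO(\lambda)\sim\Delta^{w\lambda}$.
\end{prop}

\begin{proof}
If $\gHom^\bullet(\cO(\lambda),\cO(\mu))\neq0$, then $\mu\preceq\lambda$. As $\lambda$ is antidominant, this forces $\mu=\lambda$ or $\lambda^+\prec\mu^+$, so $\lambda\leq\mu$. Thus $\cO(\lambda)\cong\Delta^\lambda$ by (E1).

In view of~\eqref{eqn:chain}, it remains to show that $\sS_s\Delta^\nu\sim\Delta^{s\nu}$ whenever $\nu\preceq s\nu$. For all $\mu$ and $n$ we have
\[
\gHom^n(\sS_s\Delta^\nu,\nabla^\mu)\cong\gHom^n(\Delta^\nu,\sT_s\nabla^\mu)\cong\gHom^n(\Delta^\nu,\nabla^{s\mu}).
\]
The second isomorphism comes from Corollary~\ref{cor:action}(2) and (E2): the extra terms $\nabla^\mu[1]$ and $\nabla^\mu$ occur only when $s\mu\prec\mu$, and then $\mu\neq\nu$. Lemma~\ref{lem:recognize} now applies.
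\end{proof}

\subsection{Line bundles lie in non-negative degrees}\label{ss:key}

\begin{prop}\label{prop:key}
For every $\mu\in\bX$, the line bundle $\cO(\mu)$ belongs to $D^{\geq0}$.
\end{prop}

\begin{proof}
Suppose not. Choose a counterexample $\mu$ with $\mu^+$ minimal for $\preceq$, and with $\mu$ maximal for $\preceq$ among the counterexamples in its $W$-orbit. Dominant line bundles are costandard, so $\mu$ is not dominant. Hence there is a simple reflection $s$ with $\lambda:=s\mu\succ\mu$. Consider the triangles of Proposition~\ref{prop:rank-one}(4):
\[
\cA\to\cV\to\sS_s\cO(\lambda)\xrightarrow{[1]}
\qquad\text{and}\qquad
\cA'[-1]\to\cO(\mu)\la-2\ra\to\cV\xrightarrow{[1]}.
\]
The interior points of $[\lambda,\mu]$ belong to $\coo(\mu)$, so $\cA$ and $\cA'$ lie in $D^{\geq0}$ by the minimality of $\mu^+$. The maximality of $\mu$ gives $\cO(\lambda)\in D^{\geq0}$, and hence $\sS_s\cO(\lambda)\in D^{\geq0}$ by Corollary~\ref{cor:action}. The first triangle now shows that $\cV\in D^{\geq0}$. The second shows that $\cO(\mu)\in D^{\geq0}$, a contradiction.
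\end{proof}

\subsection{Standard and costandard objects belong to the heart}\label{ss:heart}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}(1)}]
By Proposition~\ref{prop:delta}, each $\Delta^\lambda$ is obtained from a line bundle by applying functors $\sS_s$ and a grading shift. Line bundles lie in $D^{\geq0}$, which these functors preserve. So $\Delta^\lambda\in D^{\geq0}$, and hence $\Delta^\lambda\in\Ex$.

For the costandard objects, by (E3) we must show that $\gHom^{<0}(\nabla^\lambda,\nabla^\mu)=0$ for all $\lambda$ and $\mu$. First assume that $\mu$ is dominant, so that $\nabla^\mu\sim\cO(\mu)$. Write $\nabla^\lambda\sim\sS_{s_1}\cdots\sS_{s_r}\cO(\lambda^+)$ with $s_1\cdots s_r$ reduced. Inverting the functors and then applying $\DD$, we get from Proposition~\ref{prop:rank-one}(1) that
\begin{align*}
\gHom^n(\nabla^\lambda,\cO(\mu))
&\cong\gHom^n\bigl(\cO(\lambda^+),\,\sT_{s_r}\cdots\sT_{s_1}\cO(\mu)\bigr)\\
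&\cong\gHom^n\bigl(\sS_{s_r}\cdots\sS_{s_1}\cO(-\mu),\,\cO(-\lambda^+)\bigr).
\end{align*}
The word $s_r\cdots s_1$ is reduced and $-\mu$ is antidominant. By Proposition~\ref{prop:delta}, the first argument in the last line is therefore a grading shift of a standard object, and lies in $D^{\leq0}$. The second argument lies in $D^{\geq0}$ by Proposition~\ref{prop:key}. So this space vanishes for $n<0$. It follows that
\begin{equation}\label{eqn:C}
\gHom^{<0}(\cF,\cO(\mu))=0\qquad\text{for all $\cF\in\mathscr{C}$ and all dominant $\mu$.}
\end{equation}

For arbitrary $\mu$, write $\nabla^\mu\sim\sS_{t_1}\cdots\sS_{t_k}\cO(\mu^+)$ with simple reflections $t_i$. Then
\[
\gHom^n(\nabla^\lambda,\nabla^\mu)\cong\gHom^n\bigl(\sT_{t_k}\cdots\sT_{t_1}\nabla^\lambda,\,\cO(\mu^+)\bigr).
\]
The first argument on the right lies in $\mathscr{C}$ by Corollary~\ref{cor:action}, so~\eqref{eqn:C} completes the proof.
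\end{proof}

\subsection{Highest weight structure}

Let $L^\lambda\in\Ex$ be the image of $c_\lambda$. For $Y\subset\bX$, let $\Ex_Y$ be the Serre subcategory generated by the $L^\mu\la m\ra$ with $\mu\in Y$ and $m\in\Z$. The poset $(\bX,\leq)$ is interval-finite by (O1). As in~\cite[\S3.5]{MR} and~\cite[Definition~A.1]{AR}, part (2) of Theorem~\ref{thm:main} means that $\Ex$ is a finite length category, that the $L^\lambda\la m\ra$ list its simple objects without repetition, and that the following conditions hold.
\begin{enumerate}
\item[(H1)] $\gHom^0(L^\lambda,L^\lambda)=\F$.
\item[(H2)] If $\lambda$ is maximal in a lower set $Y\subset\bX$, then $\Delta^\lambda\to L^\lambda$ is a projective cover and $L^\lambda\to\nabla^\lambda$ is an injective hull in $\Ex_Y$.
\item[(H3)] The kernel of $\Delta^\lambda\to L^\lambda$ and the cokernel of $L^\lambda\to\nabla^\lambda$ lie in $\Ex_{<\lambda}$.
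\item[(H4)] $\Ext^2_{\Ex}(\Delta^\lambda,\nabla^\mu\la m\ra)=0$ for all $\lambda$, $\mu$ and $m$.
\end{enumerate}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}(2)}]
We use~\cite[Proposition~4(d)]{Be}, which applies to the t-structure of any generating graded exceptional sequence. It says that the heart has finite length, and that its simple objects are the grading shifts of the images of the maps $H^0(c_\lambda)$, without repetition. It also says that the t-structure restricts to $D_{\leq\lambda}$ with heart $\Ex_{\leq\lambda}$, and that in this heart $H^0(\Delta^\lambda)$ and $H^0(\nabla^\lambda)$ are a projective cover and an injective hull of the simple object indexed by $\lambda$.

By part (1) of the theorem, $H^0(\Delta^\lambda)=\Delta^\lambda$ and $H^0(\nabla^\lambda)=\nabla^\lambda$. Since $D$ decomposes over the cosets of $\Z\Phi$, each of which is totally ordered, this gives (H2). The objects in (H3) are the cohomology objects of the cone of $c_\lambda$, which lies in $D_{<\lambda}$. Finally, (H1) and (H4) follow from (E2). Indeed, $\gHom^0(L^\lambda,L^\lambda)$ embeds in $\gHom^0(\Delta^\lambda,\nabla^\lambda)$, and $\Ext^2_{\Ex}$ embeds in $\Hom_D(-,-[2])$ by~\cite[Remarque~3.1.17]{BBD}.
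\end{proof}

\subsection{Further consequences}

The proof also yields a description of the exotic t-structure that involves no order and no mutation. We record it together with two results of~\cite[\S3.6]{MR}.

\begin{cor}
\begin{enumerate}
\item $D^{\geq0}$ is the smallest strictly full subcategory of $D$ that contains all line bundles $\cO(\lambda)\la m\ra$ and is stable under extensions, the shift $[-1]$ and the functors $\sS_s$.
\item Every $\cO(\lambda)$ belongs to $\Ex$.
\item For every finite-dimensional $\bG$-module $V$, the functor $V\otimes(-)$ is t-exact.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) combines Proposition~\ref{prop:nabla}, Corollary~\ref{cor:action} and Proposition~\ref{prop:key}.

For (2), note that $\sT_s$ preserves $D^{\leq0}$, since its right adjoint preserves $D^{\geq0}$. The object $\cO(-\mu^+)$ is standard, so $\DD\nabla^\mu\sim\sT_{t_1}\cdots\sT_{t_k}\cO(-\mu^+)$ lies in $D^{\leq0}$. Hence $\gHom^n(\cO(\lambda),\nabla^\mu)\cong\gHom^n(\DD\nabla^\mu,\cO(-\lambda))$ vanishes for $n<0$, and $\cO(\lambda)\in D^{\leq0}$.

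For (3), the projection formula gives $V\otimes\nabla^\lambda\sim\sS_{\underline w}(V\otimes\cO(\lambda^+))$ when $\lambda=w\lambda^+$. This lies in $D^{\geq0}$, because $V\otimes\cO(\lambda^+)$ is built from line bundles. So $V\otimes(-)$ is left t-exact for every $V$. Being left adjoint to $V^*\otimes(-)$, it is also right t-exact.
\end{proof}

\end{document}
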